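\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\A}{\mathfrak A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\theoremstyle{definition}
\newtheorem{point}{}[section]
\newtheorem{defin}[point]{Definition}
\newtheorem{remark}[point]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[point]{Lemma}
\newtheorem{cor}[point]{Corollary}
\newtheorem{theorem}[point]{Theorem}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title[Exponential representations beyond the Magnus expansion]{Exponential representations beyond the Magnus expansion. Quantum lattice systems}
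\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study exact exponential representations of time-ordered exponentials for infinite quantum spin systems, where the cumulative norm is infinite and the convergence theory of the Magnus expansion does not apply.

We show that, in every dimension, the propagator of any translation invariant finite range drive of high frequency is a product of two exponentials of time-independent quasi-local Hamiltonians. The same holds for all uniformly nondegenerate finite range drives, and in this class two cannot be replaced by one. Five exponentials suffice for every quasi-local drive, whatever its duration.
\end{abstract}
\maketitle

\section*{Introduction}

\textbf{General introduction.}
The problem of Magnus \cite{M} is to write a time-ordered exponential as an ordinary exponential, without leaving the Lie algebra of the integrand. Wei, Norman \cite{WN} consider the same problem for finite products of exponentials. A survey is Blanes, Casas, Oteo, Ros \cite{BCOR}.

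For bounded integrands, the range of the Magnus expansion is known exactly. In Banach algebras it converges if the cumulative norm is less than $2$ (Moan, Oteo \cite{MO}), and Lakos \cite{L} shows that $2$ is optimal. For Hilbert space operators the constant is $\pi$ (Moan, Niesen \cite{MN}, Casas \cite{Ca}). A larger finite cumulative norm can be cut into small pieces. This gives a finite product of exponentials, called an expression of multivariable Baker--Campbell--Hausdorff type in \cite{L}.

Much of the present use of the expansion, however, concerns periodically driven many-body systems. There the cumulative norm is proportional to the volume. On the infinite lattice it is infinite on every time interval, so neither the convergence theorems nor the cutting argument is available. The question of this article is whether an exact, finite exponential representation exists nevertheless.

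\textbf{Introduction to the lattice setting.}
The relevant Lie algebra consists of extensive Hamiltonians with rapidly decaying interactions. Their time-ordered exponentials are automorphisms of the algebra of observables, see Nachtergaele, Sims, Young \cite{NSY} and Kapustin, Sopenko \cite{KS}.

The known general results are approximate. By Kuwahara, Mori, Saito \cite{KMS} and Abanin, De Roeck, Ho, Huveneers \cite{ADHH}, a drive of small period $\tau$ is described by an effective Hamiltonian up to a local error which is (almost) exponentially small in $1/\tau$. The remaining error is associated with heating, and is not expected to be removable, cf.~D'Alessio, Rigol \cite{DR}. Haah, Hastings, Kothari, Low \cite{HHKL} approximate the propagator by a few layers of block unitaries, but the blocks grow without bound as the error tends to $0$. In the negative direction, Zimbor\'as, Farrelly, Farkas, Masanes \cite{ZFFM} exhibit a quantum cellular automaton, far from the identity, with no time-independent generator whose interactions decay. It does have a time-dependent one, by Ranard, Walter, Witteveen \cite{RWW}. To our knowledge, no exact representation by finitely many exponentials has been obtained for general interacting drives, even on the chain.

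\textbf{Outline of content.}
Let $\alpha_\tau$ be the propagator of a drive of period $\tau$ on $\Z^d$. The main result (Theorem \ref{th:two}) is that for every nondegenerate finite range drive and all small $\tau>0$,
\[
\alpha_\tau=\Exp(H_1)\Exp(H_2),
\]
where $H_1,H_2$ are time-independent Hamiltonians with stretched exponential decay, acting on the same spins. No nondegeneracy has to be assumed for translation invariant drives (Corollary \ref{cor:two}). Thus the Magnus problem reduces exactly to the two-term Baker--Campbell--Hausdorff problem. The number two is optimal: there is a nondegenerate nearest neighbour drive for which $\alpha_{2\pi/n}$ is not a single exponential for any $n\geq2$ (Theorem \ref{th:one}). Finally, five exponentials suffice for every quasi-local drive, in any dimension and for any duration (Theorem \ref{th:five}).

The idea is the following. The linearized equation for one exponential $\Exp(H)$ is obstructed by the points $2\pi\ii k$, $k\neq0$, in the spectrum of $\ad H$. We look instead for two factors $W_1,W_2$ in two prescribed conjugacy classes. Then the linearized equation is
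\[
V=(1-W_1)G_1+(1-W_2)G_2 .
\]
It can be solved whenever $V$ can be averaged to zero by words in $W_1,W_2$ of controlled length. We choose the classes so that certain powers of $W_2$ rotate isolated spins, while certain powers of $W_1$ transport these rotations to any desired place. This mechanism is built on all length scales, with rapidly decreasing strength. The error caused by building one scale is removed using the previous ones.

Section \ref{sec:local} contains the local calculus and a Newton step. Section \ref{sec:avg} proves an averaging estimate. Section \ref{sec:two} carries out the construction. Section \ref{sec:other} treats one exponential and five exponentials. The use of Newton's method on a conjugacy equation to obtain a factorization goes back to Herman's work on torus diffeomorphisms \cite{He}. Other borrowed ideas are credited where they occur.

\textbf{General notation and terminology.}
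Fix $d\geq1$ and $q\geq2$. Let $\A$ be the $C^*$-algebra $\bigotimes_{x\in\Z^d}M_q(\mathbb C)$, and let $\A_X$ be the subalgebra belonging to $X\subset\Z^d$. Balls $B_r(x)$ refer to the maximum norm. $E_X:\A\to\A_X$ is the trace-preserving conditional expectation, and $\partial_x=\id-E_{\{x\}^c}$. Then $E_XE_Y=E_{X\cap Y}$, and for finite $X$,
\begin{equation}\label{eq:osc}
\|a-E_{X^c}a\|\leq\sum_{x\in X}\|\partial_xa\|.
\end{equation}
If $a$ is within $\delta$ of $\A_X$, then $\|a-E_Xa\|\leq2\delta$. We write $\Ad u(a)=uau^*$. The set $\mathcal W_x\subset\A_x$ of the $q^2$ Weyl (generalized Pauli) unitaries is a group up to phases, and $\avg_{w\in\mathcal W_x}\Ad w=\id-\partial_x$.

Automorphisms are $*$-automorphisms. For automorphisms $\beta,\beta'$ let
\[
\dist(\beta,\beta')=\sup\|\beta(a)-\beta'(a)\|,\qquad
\tail(\beta,r)=\sup\|\beta(a)-E_{B_r(x)}\beta(a)\|,
\]
where the suprema are over $x\in\Z^d$ and $a\in\A_x$ with $\|a\|\leq1$. The metric $\dist$ is left invariant. We say that $\beta$ has \emph{range} $r$ if $\tail(\beta,r)=0$. Taking commutants shows that then $\beta^{-1}$ has range $r$, too.

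A \emph{Hamiltonian} is a bounded family $H=(h_x)_{x\in\Z^d}$ of self-adjoint elements, also written as a formal sum. Its \emph{size} is $\sup\|h_x\|$. It has \emph{range} $r$ if $h_x\in\A_{B_r(x)}$. It is \emph{quasi-local} if, with some $C,\gamma>0$,
\[
\|h_x-E_{B_r(x)}h_x\|\leq C\ee^{-r^\gamma}\qquad\text{for all }x,r .
\]
In this case we put
\[
(\ad H)a=\ii\sum_x[h_x,a],\qquad
\Exp(H)=\lim_{\Lambda\nearrow\Z^d}\Ad\exp\Bigl(\ii\sum_{x\in\Lambda}h_x\Bigr),
\]
the first for finitely supported $a$, the second as a pointwise norm limit.

A \emph{drive} is a family $\phi(t)$, $t\in[0,1]$, of Hamiltonians whose terms are continuous in $t$, and which are bounded and quasi-local uniformly in $t$. Its \emph{propagator} $\alpha_\tau$ is defined like $\Exp$, using the right time-ordered exponential of $\ii\tau\sum_{x\in\Lambda}\phi_x(t)\,\mathrm dt$. We use the following standard consequences of the Lieb--Robinson bounds, see \cite{NSY}. These limits exist and are automorphisms. The generator of $t\mapsto\Exp(tH)$ extends $\ad H$. For bounded $\tau$, the propagators over the subintervals of $[0,1]$ satisfy a common bound $\tail(\cdot,r)\leq C'\ee^{-r^{\gamma'}}$, and their distance from $\id$ is at most a constant times $\tau$ times the length of the subinterval.

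The symbols $C_d$ and $O_d(\cdot)$ involve constants depending only on $d$.

\section{The local calculus}\label{sec:local}

\subsection{Automorphisms near the identity}

\begin{lemma}\label{lem:ext}
Let $X$ be finite, and let $\dist(\beta,\beta')\leq\varepsilon$.

(a) $\|\beta(a)-\beta'(a)\|\leq2|X|\varepsilon\|a\|$ for $a\in\A_X$. In particular, $\dist(\beta g,\beta'g)\leq C_dr^d\varepsilon$ if $g$ has range $r\geq1$.

(b) If $\beta'=\id$ and $|X|\varepsilon\leq\frac12$, then $\beta=\Ad\ee^{\ii h}$ on $\A_X$ for some $h=h^*\in\A$ with $\|h\|\leq\pi|X|\varepsilon$.
\end{lemma}
\begin{proof}
Let $y$ be the average of $\beta(w)\beta'(w)^*$ over all $w=\prod_{x\in X}w_x$, $w_x\in\mathcal W_x$. Then $\|y-1\|\leq|X|\varepsilon$. By the group property, $\beta(a)y=y\beta'(a)$ holds for these products $a$, hence for all $a\in\A_X$. This gives (a). In case (b), $y$ is invertible and $y^*y$ commutes with $\A_X$. So $u=y|y|^{-1}$ implements $\beta$ on $\A_X$, and $\|u-1\|\leq2|X|\varepsilon$. Take its principal logarithm.
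\end{proof}

A \emph{layer} is a product of automorphisms $\Ad u$ (gates) whose unitaries have disjoint supports of uniformly bounded diameter. A \emph{circuit} is a finite product of layers.

Let $V$ be a Hamiltonian of range $r\geq1$. Divide $\Z^d$ into cubes of side $2r+1$, and sort the cubes into $2^d$ classes by parity. The unitaries $\exp(\ii\sum_{x\in\text{cube}}V_x)$ of one class form a layer. Let $c(V)$ be the product of these $2^d$ layers. It has range $O_d(r)$.

\begin{lemma}\label{lem:first}
Let $\beta=\prod_{j=1}^4F_j\,c(V^j)^{s_j}F_j^{-1}$, where $s_j=\pm1$, the automorphisms $F_j$ have range $r$, and the Hamiltonians $V^j$ have range $r$ and size at most $\varepsilon$. Then for $a\in\A_x$,
\[
\Bigl\|\beta(a)-a-\sum_js_j(\ad F_jV^j)a\Bigr\|\leq C_dr^{2d}\varepsilon^2\|a\|.
\]
\end{lemma}
\begin{proof}
Only the gates within distance $O_d(r)$ of $x$ matter. Hence $\beta(a)=\Ad(\ee^{\ii h_1}\cdots\ee^{\ii h_N})a$, where $\sum\|h_i\|\leq C_dr^d\varepsilon$ and $\ii\sum[h_i,a]$ is the displayed sum. The remainder in Taylor's formula is at most $2(\sum\|h_i\|)^2\|a\|$.
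\end{proof}

\begin{lemma}[Linearization]\label{lem:lin}
Suppose that $\dist(\beta,\id)\leq\varepsilon$ and $\tail(\beta,r)\leq\zeta$, $r\geq1$. Then there is a Hamiltonian $V$ of range $r$ and size at most $2\varepsilon$, with traceless terms, such that
\[
\|\beta(a)-a-(\ad V)a\|\leq C_dr^{3d}(\varepsilon^2+\zeta)\|a\|\qquad(a\in\A_y,\ y\in\Z^d).
\]
\end{lemma}
\begin{proof}
If $(2r+1)^d\varepsilon>\frac12$, then $V=0$ will do. Otherwise order $\Z^d$ lexicographically, and let $E_{\geq x}$, $E_{>x}$ be the corresponding expectations. Let $V_x$ be the traceless self-adjoint part of
\[
E_{B_r(x)}E_{\geq x}v_x,\qquad\text{where}\quad v_x=-\ii\avg_{w\in\mathcal W_x}(\beta(w)-w)w^* .
\]
Fix $y$ and $a\in\A_y$ with $\|a\|\leq1$. Put $B=B_r(y)$, and write $\approx$ for equality up to $C_dr^{2d}(\varepsilon^2+\zeta)$. Take $h$ from Lemma \ref{lem:ext}(b) for $X=B$. Then $\beta(b)-b\approx\ii[h,b]$ on the unit ball of $\A_B$. For $x\in B$ this gives $v_x\approx\partial_xh$. As $E_{B_r(x)}v_x\approx v_x$, we obtain $V_x\approx(E_{\geq x}-E_{>x})h$ modulo scalars.

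The commutator $[V_x,a]$ vanishes unless $x\in B$ and $x\leq y$. For such $x$, both $E_{\geq x}$ and $E_{>x}$ may be interchanged with $[\,\cdot\,,a]$; note that $E_{>y}[h,a]=0=[E_{>y}h,a]$. Moreover $[h,a]\approx f:=E_B[h,a]$, by the tail bound. Hence, up to $|B|$ errors of the above size,
\[
\sum_x[V_x,a]=\sum_{x\in B,\,x\leq y}(E_{\geq x}-E_{>x})f=f-E_{>y}f=f .
\]
Finally, $\ii f\approx\beta(a)-a$.
\end{proof}

\subsection{The Newton step}

\begin{lemma}\label{lem:newton}
Let $W_1,W_2$ have range $r\geq1$, and suppose that
\[
\dist(\alpha,W_1W_2)\leq\varepsilon,\qquad\tail(\alpha,r)\leq\varepsilon^2 .
\]
Let $\Lambda\geq1$. Assume that for every $x$ and every traceless $V\in\A_{B_{4r}(x)}$ there are $G_1,G_2$, supported within distance $O_d(r)$ of $x$, such that
\begin{equation}\label{eq:solve}
\|V-(1-W_1)G_1-(1-W_2)G_2\|\leq\theta\|V\|,\qquad\|G_1\|,\|G_2\|\leq\Lambda\|V\| .
\end{equation}
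Then there are circuits $c_1,c_2$ of range $O_d(r)$ with $\dist(c_j,\id)\leq C_dr^d\Lambda\varepsilon$ and
\[
\dist(\alpha,\;c_1W_1c_1^{-1}\,c_2W_2c_2^{-1})\leq C_dr^{3d}(\theta\varepsilon+\Lambda^2\varepsilon^2).
\]
\end{lemma}
\begin{proof}
Let $W=W_1W_2$ and $\beta=W^{-1}\alpha$. Then $\dist(\beta,\id)\leq\varepsilon$ and $\tail(\beta,3r)\leq2\varepsilon^2$. Let $V$ be the Hamiltonian of Lemma \ref{lem:lin}. For each $x$, solve \eqref{eq:solve} for $W_2V_x$. Taking self-adjoint parts of the solutions, we obtain Hamiltonians $G_1,G_2$. Put $c_1=c(W_1G_1)$ and $c_2=c(G_2)$, and let $W'$ be the new product. Then
\[
W^{-1}W'=(W^{-1}c_1W)(W_2^{-1}c_1^{-1}W_2)(W_2^{-1}c_2W_2)\,c_2^{-1}.
\]
By Lemma \ref{lem:first}, its first order part is $\ad$ of $W_2^{-1}\bigl((1-W_1)G_1+(1-W_2)G_2\bigr)$. This differs from $V$ by a Hamiltonian of range $O_d(r)$ and size at most $2\theta\varepsilon$. Since $\dist(\alpha,W')=\dist(\beta,W^{-1}W')$, the estimate follows.
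\end{proof}

\section{Averaging by approximate Weyl operators}\label{sec:avg}

Averaging over the Weyl operators at all sites of a set $X$ gives $E_{X^c}$. We will only have approximate Weyl operators, whose accuracy does not improve as $X$ grows. The next lemma shows that this is enough.

\begin{lemma}\label{lem:avg}
Consider nested partitions of a finite set $X$, of levels $0,\dots,n$. Let $X_k(x)$ be the class of $x$ on level $k$, and suppose that $X_0(x)=\{x\}$, $X_n(x)=X$, and $|X_k(x)|\leq v_k$. Let $\delta_{-1}\geq\delta_0\geq\dots\geq\delta_n$ satisfy
\begin{equation}\label{eq:dob}
32\sum_{k=0}^n\delta_{k-1}v_k^2\leq\tfrac12 .
\end{equation}
For $x\in X$ and $w\in\mathcal W_x$, let $u_{x,w}\in\A$ be a unitary which is within $\delta_{-1}$ of $w$, and within $\delta_k$ of $\A_{X_k(x)}$ for $0\leq k\leq n$.

Then there are unitaries $u'_{x,w}\in\A_X$ with $\|u'_{x,w}-u_{x,w}\|\leq2\delta_n$, such that
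\[
T_x=\avg_{w\in\mathcal W_x}\Ad u'_{x,w},\qquad\mathcal L=\sum_{x\in X}(T_x-1)
\]
satisfy $\|\ee^{t\mathcal L}-E_{X^c}\|\leq2|X|\ee^{-t/2}$ on $\A$, for all $t\geq0$.
\end{lemma}
\begin{proof}
By polar decomposition, there are unitaries $u^{(k)}_{x,w}\in\A_{X_k(x)}$ within $2\delta_k$ of $u_{x,w}$. Put $u^{(-1)}_{x,w}=w$, $u'=u^{(n)}$, and
\[
R_{x,k}=\avg_w\bigl(\Ad u^{(k)}_{x,w}-\Ad u^{(k-1)}_{x,w}\bigr).
\]
Then $T_x-1=-\partial_x+\sum_{k=0}^nR_{x,k}$. The map $R_{x,k}$ has norm at most $8\delta_{k-1}$, vanishes on $\A_{X_k(x)^c}$, and commutes with $\partial_y$ for $y\notin X_k(x)$. By \eqref{eq:osc} and $\|\partial_y\|\leq2$, both $\partial_yR_{x,k}V$ and $[\partial_y,R_{x,k}]V$ have norm at most $32\delta_{k-1}\sum_{z\in X_k(x)}\|\partial_zV\|$.

Let $V_t=\ee^{t\mathcal L}V$, $\osc(t)=\sum_{y\in X}\|\partial_yV_t\|$, and $\mathcal L_y=\sum_{x\neq y}(T_x-1)$. Then
\[
\frac{\mathrm d}{\mathrm dt}\partial_yV_t=(\mathcal L_y-1)\partial_yV_t+F_y(t),\qquad
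F_y(t)=\sum_k\Bigl(\partial_yR_{y,k}+\sum_{x\neq y}[\partial_y,R_{x,k}]\Bigr)V_t .
\]
By the previous bounds and \eqref{eq:dob}, $\sum_y\|F_y(t)\|\leq\frac12\osc(t)$. Each $\mathcal L_y$ generates a contraction semigroup, so
\[
\osc(t)\leq\ee^{-t}\osc(0)+\tfrac12\int_0^t\ee^{-(t-s)}\osc(s)\,\mathrm ds .
\]
Gronwall's lemma gives $\osc(t)\leq\ee^{-t/2}\osc(0)\leq2|X|\ee^{-t/2}\|V\|$. As $E_{X^c}V_t=E_{X^c}V$, the statement follows from \eqref{eq:osc}.
\end{proof}

\begin{note}
This is a hierarchical version of the usual oscillation argument for the ergodicity of spin dynamics, cf.~Liggett \cite{Li}, and Majewski, Zegarli\'nski \cite{MZ} for the quantum case.
\end{note}

\section{Two exponentials}\label{sec:two}

\subsection{Nondegenerate drives}

Let $\phi$ be a drive of finite range $R\geq1$. For small $\tau$ and finitely supported $a$,
\begin{equation}\label{eq:dyson}
\alpha_\tau(a)=a+\sum_{k\geq1}\tau^k\Delta_k(a),\qquad
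\Delta_k=\int_{t_1\leq\dots\leq t_k}\ad\phi(t_1)\cdots\ad\phi(t_k)\,\mathrm dt_1\cdots\mathrm dt_k .
\end{equation}
Indeed, for $a\in\A_X$ the $j$th commutator involves $O(|X|+j)$ terms, and the simplex has volume $1/k!$. Thus $\|\Delta_k(a)\|\leq C_XC^k\|a\|$. Also, $\Delta_k$ enlarges supports by at most $2kR$. Hence, for small $\tau$,
\begin{equation}\label{eq:tailtau}
\tail(\alpha_\tau,r)\leq\tau^{r/(4R)}\qquad(r\geq2R).
\end{equation}
The first nonzero $\Delta_k$ is a $*$-derivation. It is the first nonzero term of the Magnus expansion in the adjoint representation.

\begin{defin}
A finite range drive is \emph{nondegenerate} if there are $\nu\geq1$ and $\eta,R'>0$ such that $\Delta_k=0$ for $k<\nu$, and every ball of radius $R'$ contains a site $x$ with $\|\Delta_\nu|_{\A_x}\|\geq\eta$.
\end{defin}

For $\nu=1$ this says that the time average of the drive is not arbitrarily weak on arbitrarily large balls.

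\begin{theorem}\label{th:two}
Let $\phi$ be a nondegenerate finite range drive. For all sufficiently small $\tau>0$ there are quasi-local Hamiltonians $H_1,H_2$ such that
\[
\alpha_\tau=\Exp(H_1)\Exp(H_2).
\]
More generally, let $0<\gamma\leq1$. There is $\tau_0>0$ such that for every $0<\tau\leq\tau_0$ and $C_*>0$ there is $\varepsilon_*>0$ with the following property. Every automorphism $\alpha$ with
\[
\dist(\alpha,\alpha_\tau)\leq\varepsilon_*\qquad\text{and}\qquad\tail(\alpha,r)\leq C_*\ee^{-r^\gamma}\quad\text{for all }r
\]
is of the form $\Exp(H_1)\Exp(H_2)$ with quasi-local $H_1,H_2$.
\end{theorem}

\begin{cor}\label{cor:two}
If a finite range drive is invariant under a subgroup of finite index of the translations, then $\alpha_\tau$ is a product of two exponentials of quasi-local Hamiltonians for all small $\tau>0$.
\end{cor}
\begin{proof}
If all $\Delta_k$ vanish, then $\alpha_\tau=\id$. Otherwise the first nonzero one, being a derivation, is nonzero on some $\A_x$. By periodicity the drive is nondegenerate.
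\end{proof}

The rest of the section proves the second assertion of Theorem \ref{th:two}. It contains the first one, by \eqref{eq:tailtau}. We write $\Delta=\Delta_\nu$ and $\omega=100\nu$.

\subsection{The smallest scale}

We first normalize the lattice. Divide $\Z^d$ into cubes of side $2(R'+2\nu R)+1$. Each cube contains a one-site projection $e$ of rank one such that $\Delta(e)$ is supported in the cube and $\|\Delta(e)\|\geq\eta/(2q)$. From now on we regard these cubes as the sites, with a larger $q$. This changes $\dist$, the tail bounds and the quasi-locality bounds only by constants.

From $e^2=e$ it follows that $\Delta(e)$ is off-diagonal with respect to $e$. For generic orthonormal bases of the image and the kernel of $e$, all entries of its off-diagonal blocks are nonzero. By compactness, the bases can be chosen so that the moduli of these entries are bounded below uniformly in the site. We use these bases to identify every $\A_x$ with $M_q(\mathbb C)$. Then $e$ becomes a fixed diagonal projection $e_0$. Let $e_1,\dots,e_q$ be the diagonal matrix units.

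Take a finite set of \emph{colours} $c$, and pairwise distinct primes $p_{c,i}$, $0\leq i\leq q$. Let $P$ be the product of all these primes, and put
\[
\chi_c=2\pi\sum_{i=0}^q\frac{e_i}{p_{c,i}},\qquad
\Gamma_c=\Bigl\{\exp\Bigl(2\pi\ii\sum_{i=0}^q\frac{k_ie_i}{p_{c,i}}\Bigr):k_i\in\Z\Bigr\}.
\]
By the Chinese remainder theorem, for every $c$ and $m\in\Gamma_c$ there is an integer $0\leq\mu<P$ with
\begin{equation}\label{eq:crt}
\ee^{\ii\mu\chi_c}=m,\qquad\ee^{\ii\mu\chi_{c'}}=1\quad(c'\neq c).
\end{equation}

\begin{lemma}\label{lem:site}
There are $p_0$ and $C$, depending only on $\phi$, such that the following holds if all the primes exceed $p_0$. For every site $z$ and colour $c$, every $w\in\mathcal W_z$ is within $\frac1{200}$ of a product of at most $C$ unitaries of $\A_z$ of the following two kinds:
\begin{itemize}
\item[(i)] $m$, where $m\in\Gamma_c$;
\item[(ii)] $\exp(\lambda\Delta(m)m^*)$, where $m\in\Gamma_c$ is a function of $e_0$, and $\lambda\in[-C,C]$.
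\end{itemize}
\end{lemma}
\begin{proof}
For a unitary function $m$ of $e_0$, the element $\Delta(m)m^*$ is skew-adjoint and lies in $\A_z$. Let $b_z$ be its value for $m=1-2e_0$. The $b_z$ lie in a compact set of skew-adjoint matrices $b$ whose entries between the image and the kernel of $e_0$ are all nonzero.

Consider the Lie algebra generated by such a $b$ and the skew-adjoint diagonal matrices. It contains the root spaces belonging to the edges of a complete bipartite graph. This graph is connected, so the Lie algebra is $\mathfrak u(q)$. Therefore $w$ is a finite product of diagonal unitaries and of unitaries $\ee^{\lambda b}$. By compactness, finitely many such expressions serve for all $b_z$, with error at most $\frac1{400}$. If $p_0$ is large, then the diagonal unitaries and $1-2e_0$ can be replaced by nearby elements of $\Gamma_c$, the latter by a function of $e_0$.
\end{proof}

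The primes will always exceed $p_0$. Given an integer $\ell_0$, assign distinct colours $c(x)$ to the residue classes of $\Z^d$ modulo $\ell_0$, and let
\[
N_0=\sum_x(\chi_{c(x)})_x .
\]
A Hamiltonian is \emph{diagonal} if its terms are diagonal in the product basis.

\begin{lemma}\label{lem:normal}
There is $R_*$, depending only on $\phi$, such that the following holds for every $\ell_0\geq R_*$ and every choice of the primes. For small $\tau$ there are an automorphism $g^0$ and a diagonal Hamiltonian $D$, both of range $R_*$, such that $\dist(g^0,\id)$ and the size of $D$ are $O(\tau)$, and
\[
\dist\bigl(\alpha_\tau,\ \Exp(-N_0)\,g^0\Exp(N_0+D)(g^0)^{-1}\bigr)=O(\tau^\omega).
\]
The implied constants may depend on $\ell_0$ and on the primes.
\end{lemma}
\begin{proof}
We obtain the error $O(\tau^j)$ by induction on $j\leq\omega$. For $j=1$ take $g^0=\id$ and $D=0$. Let $U_0=\Exp(N_0)$, and let $W=U_0^{-1}gU_0\Exp(D)g^{-1}$ be the $j$th approximation. Apply Lemma \ref{lem:lin} to $W^{-1}\alpha_\tau$, using \eqref{eq:tailtau}. We obtain a Hamiltonian $V$ of size $O(\tau^j)$ such that $W^{-1}\alpha_\tau=\id+\ad V+O(\tau^{j+1})$ on single sites. Its range $r$ depends only on $\phi$ and $j$.

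If $\ell_0>2r$, then the sites of $B_r(x)$ have distinct colours. A product matrix unit of $\A_{B_r(x)}$ is an eigenvector of $U_0$, with eigenvalue $\exp(2\pi\ii\sum k_p/p)$, where the primes $p$ are distinct and $k_p\in\{0,\pm1\}$. This equals $1$ only if the matrix unit is diagonal. Hence
\[
V=V'+(U_0^{-1}-1)G,
\]
where $V',G$ are Hamiltonians of range $r$ and size $O(\tau^j)$, and $V'$ is diagonal. Replace $g$ by $g\,c(G)$ and $D$ by $D+V'$. As $\Exp(V')=c(V')$, the new approximation $W'$ satisfies
\[
W^{-1}W'=g\,\Exp(-D)\,U_0^{-1}c(G)U_0\,\Exp(D)\,c(V')\,c(G)^{-1}g^{-1}.
\]
Here $g$ and $\Exp(D)$ are within $O(\tau)$ of $\id$. By Lemma \ref{lem:first}, $W^{-1}W'=\id+\ad V+O(\tau^{j+1})$ on single sites. This completes the induction. None of the ranges depends on $\ell_0$ or on the primes.
\end{proof}

\begin{note}
Finite order normal forms of this kind are standard in prethermalization theory, cf.~\cite{ADHH} and Else, Bauer, Nayak \cite{EBN}.
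\end{note}

\subsection{The two model Hamiltonians}

We choose the constants in the following order. Let $J=32\omega$. Let $\kappa\geq2$ be a constant depending only on $d$; it will bound the growth of the ranges in one Newton step. Take an integer $K$, larger than a constant depending on $d$, and then an integer $\rho$, such that
\[
K\geq2\kappa^J,\qquad K^{\gamma/2}\geq4,\qquad\rho\geq\max(2R_*,(8R)^2),\qquad\rho^{\gamma/2}\geq80\omega .
\]
Put
\[
Q=K^d,\qquad\ell_n=K^{n+2}\rho,\qquad r_n=\ell_{n+1}\quad(n\geq0),\qquad r_{-1}=\rho .
\]
Take $K^{3d}\ell_0^d$ colours, and fix the primes. Only now do we take $\tau$ small. Let $M_0\in[\tau^{-\omega},2\tau^{-\omega}]$ be a multiple of $PQ$, and put
\[
M_n=M_0^{4^n},\qquad t_n=M_n^{-1/\omega}\quad(n\geq0),\qquad M_{-1}=1,\qquad t_{-1}=t_0 .
\]
Thus $\tau/2\leq t_0\leq\tau$. For $n\geq0$ we have $t_{n+1}=t_n^4$, and $PQM_n$ divides $M_{n+1}$.

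Choose $\varepsilon_*$ so small that every $\alpha$ as in Theorem \ref{th:two} satisfies
\begin{equation}\label{eq:alpha}
\dist(\alpha,\alpha_\tau)\leq\tau^\omega,\qquad\tail(\alpha,r)\leq\tau^{r^{\gamma/2}}\quad(r\geq\rho).
\end{equation}
For large $r$ the second bound follows from the hypothesis on $\alpha$. For the remaining $r$ it follows from \eqref{eq:tailtau} and $\tail(\alpha,r)\leq\tail(\alpha_\tau,r)+2\dist(\alpha,\alpha_\tau)$.

From now on, $C$ and $O(\cdot)$ may depend on everything chosen before $\tau$, and on nothing else. When an index $n$ is fixed, $L$ denotes any quantity bounded by $C(r_n\log(1/t_n))^C$. For small $\tau$, such a quantity is smaller than any prescribed positive power of $1/t_n$, simultaneously for all $n$.

Take $g^0$ and $D$ from Lemma \ref{lem:normal}. Round the eigenvalues of each term of $D$ to multiples of $2\pi/M_0$. The conclusions of the lemma remain valid, and now $\Exp(M_0D)=\id$.

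\smallskip\emph{Cells and shifts.}
The \emph{cells} of level $0$ are the sites. For $k\geq1$, the cells of level $k$ are the cubes $\ell_ky+[0,\ell_k)^d$, $y\in\Z^d$. Let $X_k(x)$ be the cell of level $k$ containing $x$. A cell $X$ of level $k\geq1$ consists of $Q$ cubes of side $\ell_{k-1}$. We number them by $\Z/Q\Z$, in the same way in every cell. The number of the cube containing $x$ is the \emph{$k$th digit} of $x$.

Let $\sigma_X\in\A_X$ be the unitary which permutes the sites by translating each of these cubes onto the next one. Write $\sigma_X=\ee^{\ii s_X}$, where the spectrum of $s_X$ is in $[0,2\pi)$. Let $S_k=\sum_Xs_X$, summed over the cells of level $k$, each term being attached to a corner of its cell. Then $\Exp(S_k)$ increases the $k$th digit of every site by one, and $\Exp(QS_k)=\id$.

The flows of $N_0,S_1,S_2,\dots$ commute. Indeed, $\sigma_X$ commutes with the parts of $N_0$ and of $S_j$, $j<k$, lying in $X$, by periodicity. We will use the following estimate, for $k\geq0$ and $a\in\A_{X_k(x)}$:
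\begin{equation}\label{eq:leak}
\Bigl\|\prod_{j=1}^n\Exp(\lambda_jS_j)\,a-\prod_{j=1}^k\Exp(\lambda_jS_j)\,a\Bigr\|\leq4\pi\|a\|\sum_{k<j\leq n}|\lambda_j| .
\end{equation}
The second product lies in $\A_{X_k(x)}$. To see \eqref{eq:leak}, apply the factors in increasing order. For $j>k$, the $j$th one acts on an element of $\A_{X_j(x)}$, hence as $\Ad\exp(\ii\lambda_js_{X_j(x)})$.

\smallskip\emph{Marked sites.}
For $n\geq0$, the \emph{marked sites of level $n$} are those in
\[
(\ell_0+\dots+\ell_{n-1})(1,\dots,1)+[0,\ell_0)^d+\ell_n\Z^d .
\]
For $n=0$ these are all the sites. For $n\geq1$, every cell of level $n$ contains one marked site from each residue class modulo $\ell_0$. Every marked site $z$ of level $n$ satisfies
\begin{equation}\label{eq:deep}
B_{\ell_{k-1}}(z)\subset X_k(z)\qquad(1\leq k\leq n).
\end{equation}
The marked sites of level $n$ form $K^{3d}\ell_0^d$ classes modulo $\ell_{n+3}$. Give these classes distinct colours $c_n(z)$, and let $Z_n=\sum_z(\chi_{c_n(z)})_z$. On level $-1$ we regard every site as marked, with the colour it has in $N_0$. On each level $n\geq-1$, distinct marked sites of the same colour are at least $K^2r_n$ apart.

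For $n\geq-1$ define
\begin{equation}\label{eq:model}
N_1^{(n)}=-N_0+\sum_{k=1}^n\frac{S_k}{M_k},\qquad
N_2^{(n)}=N_0+D+\sum_{k=0}^n\frac{Z_k}{M_k}.
\end{equation}
The final $H_1,H_2$ will be images of $N_1^{(\infty)},N_2^{(\infty)}$ under automorphisms.

\subsection{The linearized equation}

The iteration has \emph{stages} $n=-1,0,1,\dots$, each consisting of $J$ \emph{steps}. Its state is a pair of automorphisms $(g_1,g_2)$, initially $(\id,g^0)$. During stage $n$ we put
\[
W_j=g_j\Exp\bigl(N_j^{(n+1)}\bigr)g_j^{-1}\qquad(j=1,2).
\]
We will maintain three properties.
\begin{itemize}
\item[(I1)] After $i$ steps of stage $n$, $g_1$ and $g_2$ have range $\kappa^ir_n$.
\item[(I2)] After $i$ steps of stage $n$, $\dist(\alpha,W_1W_2)\leq t_n^{i/2-1}/M_{n+1}$.
\item[(I3)] A step of stage $n$ changes each of $g_1^{\pm1}$, $g_2^{\pm1}$, $(g_1^{-1}g_2)^{\pm1}$ by at most $t_n^{\omega/2}/J$ in $\dist$.
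\end{itemize}

\begin{lemma}\label{lem:key}
Suppose that (I1) and (I3) have held up to and including step $i$ of stage $n$, and let $r=\kappa^ir_n$. If $\tau$ is small, then for every traceless $V\in\A_{B_{12r}(x_0)}$ there is a solution of \eqref{eq:solve}, supported within distance $O_d(r)$ of $x_0$, with
\[
\theta=Lt_n,\qquad\Lambda=LM_n\tau^{-\nu}.
\]
\end{lemma}
\begin{proof}
Put
\[
g=g_1^{-1}g_2,\qquad U_1=\Exp\bigl(N_1^{(n)}\bigr),\qquad U_2=g\Exp\bigl(N_2^{(n)}\bigr)g^{-1},\qquad U=U_1U_2 .
\]
By \eqref{eq:leak} and Lemma \ref{lem:ext}, $\dist(g_1^{-1}W_jg_1,U_j)\leq L/M_{n+1}$. Also $M_n\tau^{-\nu}/M_{n+1}\leq t_n$. So it is enough to solve \eqref{eq:solve} with $U_j$ in place of $W_j$, for traceless $V$ supported within distance $O_d(r)$ of $x_0$.

Note that \emph{all powers} of $U_1$ and $U_2$ have range $O_d(r)$. Indeed, $U_1$ preserves the cells of level $n^+=\max(n,0)$, and $N_2^{(n)}$ is diagonal. Furthermore, by (I3), Lemma \ref{lem:ext} and Lemma \ref{lem:normal},
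\begin{equation}\label{eq:close}
\dist(g,g^0)=O(\tau^{\omega/2}),\qquad\dist(U,\alpha_\tau)=O(\tau^{\omega/2}).
\end{equation}

\smallskip\emph{(a) Elementary unitaries.}
Let $z$ be a marked site of level $n$ and colour $c$, and let $m\in\Gamma_c$. Put $f_z(m)=m_z$ if $n=-1$, and $f_z(m)=g(m_z)$ if $n\geq0$. With $\mu$ as in \eqref{eq:crt},
\begin{equation}\label{eq:power}
\prod_{z'\text{ of colour }c}\Ad f_{z'}(m)=
\begin{cases}U_1^{-\mu}&\text{if }n=-1,\\ U_2^{\mu M_n}&\text{if }n\geq0.\end{cases}
\end{equation}
In the second case we used that $\Exp(M_nN_2^{(n)})=\Exp(Z_n)$, by the divisibility properties and the rounding of $D$. An \emph{elementary unitary at $z$} is a unitary of the form
\[
U_1^s\,\xi\,(f_z(m)),\qquad\text{where }\xi\in\{\id,U\},\quad0\leq s<QM_n,\quad m\in\Gamma_c .
\]
It is supported within distance $O_d(r)$ of $z$, and its inverse is also elementary.

\smallskip\emph{(b) Weyl operators at marked sites.}
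Let $f=f_z(m)$. By \eqref{eq:close}, $f$ is within $O(\tau^{\omega/2})$ of an element $f^0\in\A_{B_{R_*}(z)}$ with $f^0=m_z+O(\tau)$. Apply \eqref{eq:dyson} to $f^0$, and use \eqref{eq:close} again. We find
\[
v:=U(f)f^*=1+\tau^\nu\Delta(m_z)m_z^*+O(\tau^{\nu+1}).
\]
Hence $v^{\lfloor\lambda\tau^{-\nu}\rfloor}=\exp(\lambda\Delta(m_z)m_z^*)+O(\tau)$ for bounded $\lambda$.

By Lemma \ref{lem:site}, for each $w\in\mathcal W_z$ there is a product $u_{z,w}$ of $O(\tau^{-\nu})$ elementary unitaries with $s=0$, which has the following property: it is within $O(\tau)$ of a unitary of $\A_z$ that is within $\frac1{200}$ of $w$.

We claim that $u_{z,w}$ is within $O(t_k)$ of $\A_{X_k(z)}$ for $0\leq k\leq n^+$. For $k=0$ this has just been shown. Let $k\geq1$, and let $g'$ be the value of $g$ at the end of stage $j=\max(k-3,-1)$. By (I1), $g'$ has range $Kr_j\leq\ell_{k-1}$. So $g'(m_z)\in\A_{X_k(z)}$, by \eqref{eq:deep}. By (I3),
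\[
\dist(g,g')\leq2t_{j+1}^{\omega/2}\leq2t_k^{\omega/32}.
\]
Thus $f$ is within $O(t_k^{\omega/32})$ of $\A_{X_k(z)}$. As $m$ and $N_2^{(n)}$ are diagonal, $U(f)=U_1(f)$. By \eqref{eq:leak} with $\lambda_j=1/M_j$, the same estimate holds for $U(f)$. Multiplying $O(\tau^{-\nu})$ such factors gives the error $O(t_k^{\omega/32-\nu})=O(t_k)$, as claimed.

\smallskip\emph{(c) Transport to the other sites.}
For $n\leq0$ every site is marked, so let $n\geq1$. Given $x$, let $z\in X_n(x)$ be the marked site congruent to $x$ modulo $\ell_0$. Choose $0\leq a_k<Q$ so that the site permutation $\sigma=\prod_{k=1}^n\Exp(a_kS_k)$ takes $z$ to $x$. It maps $X_k(z)$ onto $X_k(x)$ for every $k$. For $s=\sum_{k=1}^na_kM_k$, the divisibility properties give
\[
U_1^s=\prod_{k=1}^n\Exp(\lambda_kS_k)\;\sigma,\qquad
\lambda_k=\frac1{M_k}\sum_{j<k}a_jM_j\leq\frac{QM_{k-1}}{M_k}.
\]
Put $u_{x,w}=U_1^s(u_{z,w})$, identifying $\mathcal W_x$ with $\mathcal W_z$. This is again a product of $O(\tau^{-\nu})$ elementary unitaries at $z$.

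By (b) and \eqref{eq:leak}, for every $n\geq-1$ the unitaries $u_{x,w}$ satisfy the assumptions of Lemma \ref{lem:avg} on each cell of level $n^+$, with $\delta_{-1}=\frac1{100}$ and $\delta_k=Ct_k$. Indeed, the left side of \eqref{eq:dob} is at most $0.32+C\sum_{k\geq1}t_{k-1}\ell_k^{2d}$, which is less than $\frac12$ for small $\tau$.

\smallskip\emph{(d) Averaging.}
Let $Y$ be the union of the cells of level $n^+$ meeting the support of $V$. Let $Y'\supset Y$ be a ball of radius $O_d(r)$ containing the supports of all elementary unitaries at the marked sites of $Y$. Let $Y''$ be a sufficiently larger ball, also of radius $O_d(r)$. Define a seminorm on $\A_{Y'}$ by
\[
|A|=\inf_{G_1,G_2\in\A_{Y''}}\Bigl(\frac{\|A-(1-U_1)G_1-(1-U_2)G_2\|}{t_n}+\frac{\|G_1\|+\|G_2\|}{M_n\tau^{-\nu}}\Bigr).
\]
We have to show that $|V|\leq L\|V\|$. For a linear contraction $T$ of $\A_{Y'}$, let
\[
\cost(T)=\sup_{\|A\|\leq1}|A-TA| .
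\]
This is convex in $T$, and
\[
\cost(TT')\leq\cost(T)+\cost(T'),\qquad\cost(T)\leq\cost(T')+\|T-T'\|/t_n .
\]

Let $u=U_1^s\xi(f_z(m))$ be elementary, with $z\in Y$. Conjugate \eqref{eq:power} by $U_1^s\xi$. The other sites $z'$ of the same colour are at distance at least $K^2r_n\geq Kr$ from $z$. If $K$ is large in terms of $d$, their factors act trivially on $\A_{Y'}$. Therefore $\Ad u$ agrees on $\A_{Y'}$ with a word $y_1\cdots y_N$ in $U_1^{\pm1},U_2^{\pm1}$, with $N=O(M_n)$. The word is a product of at most seven powers of $U_1$ and $U_2$, so all its subwords have range $O_d(r)$. Now
\[
A-y_1\cdots y_NA=\sum_{l=1}^N(1-y_l)\,y_{l+1}\cdots y_NA,\qquad1-U_j^{-1}=-(1-U_j)U_j^{-1}.
\]
This shows that $\cost(\Ad u)=O(\tau^\nu)$. Hence $\cost(\Ad u_{x,w})=O(1)$ for $x\in Y$.

Let $X\subset Y$ be a cell of level $n^+$, and take $T_x$ and $\mathcal L$ from Lemma \ref{lem:avg}. As $\delta_{n^+}=Ct_n$, we have $\cost(T_x)=O(1)$. The identity
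\[
A-\ee^{t\mathcal L}A=\int_0^t\sum_{x\in X}(1-T_x)\ee^{t'\mathcal L}A\,\mathrm dt'
\]
gives $\cost(\ee^{t\mathcal L})\leq Ct|X|$. With $t=2\log(1/t_n)$, Lemma \ref{lem:avg} yields $\cost(E_{X^c})\leq L$. Composing over the cells of $Y$, we obtain $\cost(E_{Y^c})\leq L$. Finally, $E_{Y^c}V=0$, because $V\in\A_Y$ is traceless. Thus $|V|\leq L\|V\|$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{th:two}]
At the beginning of stage $-1$, (I1) and (I2) follow from Lemma \ref{lem:normal} and \eqref{eq:alpha}, since adding $Z_0/M_0$ causes an error $O(\tau^\omega)$.

\emph{One step.} Suppose that $i<J$ steps of stage $n$ have been made. Let $r=\kappa^ir_n$, and let $\varepsilon$ be the bound in (I2). The $W_j$ have range $3r$. We have $\varepsilon\geq t_n^{20\omega}$ and $r_n^{\gamma/2}\geq80\omega\cdot4^{n^+}$. So \eqref{eq:alpha} gives $\tail(\alpha,3r)\leq\varepsilon^2$. By Lemma \ref{lem:key}, we can apply Lemma \ref{lem:newton} with $3r$ in place of $r$. Replace $g_j$ by $c_jg_j$.

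The new range is $O_d(r)$, with a constant which does not depend on $K$. We take this constant for $\kappa$, and (I1) follows. Since $M_n^2/M_{n+1}\leq t_n^\omega$, for small $\tau$,
\[
\Lambda\varepsilon\leq\Lambda^2\varepsilon\leq Lt_n^{\omega-2\nu-1}\leq t_n^{3\omega/4}.
\]
The new error is therefore at most $Lt_n\varepsilon\leq t_n^{1/2}\varepsilon$, which is (I2). By left invariance and Lemma \ref{lem:ext}(a), the changes in (I3) are at most $L\Lambda\varepsilon\leq t_n^{\omega/2}/J$. All smallness requirements on $\tau$ are independent of $n$ and $i$.

\emph{Passing to the next stage.} At the end of stage $n$ the ranges are at most $r_{n+1}$, and the error is at most $1/M_{n+2}$. Adding the terms of level $n+2$ changes the exponentials of the model Hamiltonians by $O(1/M_{n+2})$. By Lemma \ref{lem:ext}(a), it changes $W_1W_2$ by $O(r_{n+1}^d/M_{n+2})$. So (I1) and (I2) hold at the beginning of stage $n+1$.

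\emph{The limit.} Let $g_j^{[n]}$ be the value of $g_j$ at the end of stage $n$. By (I3), these automorphisms and their inverses converge pointwise. The limit $g_j^{[\infty]}$ is therefore an automorphism, and $\dist(g_j^{[\infty]},g_j^{[n]})\leq2t_{n+1}^{\omega/2}$. Define
\[
H_j=g_j^{[\infty]}\bigl(N_j^{(\infty)}\bigr),
\]
term by term. Consider the term at $x$. For $n\geq0$, omit the levels above $n$, and replace $g_j^{[\infty]}$ by $g_j^{[n]}$. This changes the term by $O(t_n)=O(\tau^{4^n})$, and the result is supported within distance $Kr_n=O(K^n)$ of $x$. Hence $H_j$ is quasi-local, with any exponent less than $\log4/\log K$.

Let $a\in\A_x$. Its orbit under the flow of $N_1^{(n)}$ stays in $\A_{X_n(x)}$, and its orbit under the flow of $N_2^{(n)}$ stays in $\A_{B_\rho(x)}$. The terms of higher level meeting these sets have total norm $O(1/M_{n+1})$. By Duhamel's formula, $\Exp(N_j^{(n)})\to\Exp(N_j^{(\infty)})$ pointwise. From the definition of $\Exp$,
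\[
\Exp(H_j)=g_j^{[\infty]}\Exp\bigl(N_j^{(\infty)}\bigr)\bigl(g_j^{[\infty]}\bigr)^{-1}.
\]
Thus $W_j\to\Exp(H_j)$ pointwise, and (I2) gives $\alpha=\Exp(H_1)\Exp(H_2)$.
\end{proof}

\begin{remark}
The sizes of $H_1,H_2$ are at most $\max_c\|\chi_c\|+O(\tau)$. By taking the primes large and then $\tau$ small, they can be made smaller than any prescribed number. The model Hamiltonians do not depend on $\alpha$. So the whole neighbourhood of $\alpha_\tau$ in Theorem \ref{th:two} lies in a product of two conjugacy classes.
\end{remark}

\section{Other numbers of exponentials}\label{sec:other}

\subsection{One exponential}

\begin{theorem}\label{th:one}
Let $q=2$ and $d\geq1$. There is a nondegenerate nearest neighbour drive such that, for every integer $n\geq2$, the propagator $\alpha_{2\pi/n}$ is not of the form $\Exp(H)$ with a quasi-local $H$.
\end{theorem}
\begin{proof}
Let $b=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $e=bb^*$, so that $[e,b]=b$. We modify the constant drive $\sum_xe_x$ inside pairwise disjoint boxes $\Lambda_{n,j}$, where $n\geq2$ and $j\geq1$. The box $\Lambda=\Lambda_{n,j}$ is chosen to contain $n$ disjoint balls $B_j(z_1),\dots,B_j(z_n)$.

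Put $\tau=2\pi/n$ and $N=\sum_{x\in\Lambda}e_x$. Let $\sigma$ be the unitary permuting the sites $z_1,\dots,z_n$ cyclically, and let
\[
A=b_{z_1}\cdots b_{z_n},\qquad Y=A+A^* .
\]
The three elements $\sigma$, $Y$, $\ee^{\ii\tau N}$ commute. Let $\Xi$ be a self-adjoint generator of the $C^*$-algebra generated by $\sigma$ and $Y$, with $\|\Xi\|<1/(nj)$.

Nearest neighbour terms generate the full unitary Lie algebra of $\A_\Lambda$. So, after scaling $\Xi$ down, the Chow--Rashevskii theorem gives a continuous nearest neighbour Hamiltonian $\psi(t)$ on $\Lambda$, with bond terms of norm at most $1/(8d)$, such that the time-ordered exponential of $\ii\tau\psi$ is $\ee^{\ii\Xi}$. On $\Lambda$ we use the drive $N+\ee^{-\ii\tau tN}\psi(t)\ee^{\ii\tau tN}$. Its propagator for this $\tau$ is $\Ad(\ee^{\ii\Xi}\ee^{\ii\tau N})$. The resulting drive on $\Z^d$ has $\|\Delta_1(b_x)\|\geq\frac12$ for all $x$, so it is nondegenerate.

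Fix $n$, and suppose that $\alpha_\tau=\Exp(H)$ for $\tau=2\pi/n$. The automorphism $\alpha_\tau$ is a tensor product over the boxes and the remaining sites. It commutes with $\ad H$ on finitely supported elements, and with $E_\Lambda$ for $\Lambda=\Lambda_{n,j}$. The map $\delta_j=E_\Lambda\ad H$ is a $*$-derivation of $\A_\Lambda$. Write $\delta_j=\ii[H_\Lambda,\,\cdot\,]$ with traceless $H_\Lambda$. Then $H_\Lambda$ is fixed by $\alpha_\tau^n$, which is $\Ad\ee^{\ii n\Xi}$ on $\A_\Lambda$. Hence $H_\Lambda$ commutes with $\Xi$, and
\begin{equation}\label{eq:cons}
\delta_j(\sigma)=\delta_j(Y)=0 .
\end{equation}

Let $j\to\infty$, and let $a\in M_2(\mathbb C)$. By quasi-locality, $\delta_j(a_{z_k})=(\ad H)a_{z_k}+o(1)$, and this element is within $o(1)$ of $\A_{B_j(z_k)}$. By \eqref{eq:cons}, $\delta_j(a_{z_1})=\sigma^*\delta_j(a_{z_2})\sigma$. So $\delta_j(a_{z_1})$ is also within $o(1)$ of the algebra of the set $\{z_1\}\cup(B_j(z_2)\setminus\{z_2\})$. This set meets $B_j(z_1)$ only in $z_1$. Therefore $\delta_j(a_{z_1})$ is within $o(1)$ of $\A_{z_1}$.

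The maps $E_{\{z_1\}}\delta_j$ are uniformly bounded derivations of $\A_{z_1}$. Pass to a convergent subsequence, and use $\sigma$ again. We obtain a self-adjoint $h\in M_2(\mathbb C)$ with
\[
(\ad H)a_{z_k}=\ii[h,a]_{z_k}+o(1)\qquad(1\leq k\leq n).
\]
By Duhamel's formula, $\Exp(H)$ acts on $\A_{z_k}$ as $\Ad\ee^{\ii h}+o(1)$. On the other hand, $\alpha_\tau$ acts there as $\Ad\ee^{\ii\tau e}+o(1)$. So $\ee^{\ii h}$ is proportional to $\ee^{\ii\tau e}$, which is not a scalar. It follows that $h$ is diagonal and $[h,b]=\lambda b$ with $\lambda\neq0$. But then $\delta_j(Y)=\ii n\lambda(A-A^*)+o(1)$, contradicting \eqref{eq:cons}.
\end{proof}

\subsection{Arbitrary drives of arbitrary duration}

\begin{lemma}\label{lem:three}
Every circuit is a product of three exponentials of finite range Hamiltonians.
\end{lemma}
\begin{proof}
Let the circuit $\beta$ have $m$ layers. Divide $\Z^d$ into cubes of side $\ell$. Let $B$ be the circuit obtained by deleting the gates which are not contained in a cube. Moving the deleted gates to the left, we obtain $\beta=\beta_0\cdots\beta_{m-1}B$. Here each $\beta_i$ is a conjugate of a layer of deleted gates. It is the exponential of a finite range Hamiltonian with commuting terms. These terms are supported in the set $S$ of sites within some distance, independent of $\ell$, of the boundaries of the cubes.

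For large $\ell$, the set $S$ fills at most the fraction $1/m$ of each cube. Then there is a site permutation $F$, preserving every cube, such that $F^m=\id$ and the sets $F^iS$, $0\leq i<m$, are disjoint. Put
\[
T=\prod_{i=0}^{m-1}F^i\beta_iF^{-i},\qquad g=\prod_{i=0}^{m-1}F^i(\beta_{i+1}\cdots\beta_{m-1})F^{-i}.
\]
The automorphism $gFg^{-1}F^{-1}$ acts as $\beta_1\cdots\beta_{m-1}$ on $S$, and as $F^i\beta_i^{-1}F^{-i}$ on $F^iS$ for $i\geq1$. Hence
\[
\beta=T\cdot(gFg^{-1})\cdot(F^{-1}B).
\]
The factors of $T$ act on disjoint sets, so $T$ is a single exponential. The second factor is a conjugate of a layer by an automorphism of finite range. The third factor is a layer.
\end{proof}

\begin{note}
The identity for $gFg^{-1}F^{-1}$ is the displacement trick used for commutator lengths, see Burago, Ivanov, Polterovich \cite{BIP}.
\end{note}

\begin{theorem}\label{th:five}
For every drive on $\Z^d$ and every $\tau>0$, there are quasi-local Hamiltonians $H_1,\dots,H_5$ such that
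\[
\alpha_\tau=\Exp(H_1)\cdots\Exp(H_5).
\]
For sufficiently small $\tau$, three factors suffice.
\end{theorem}
\begin{proof}
We apply Theorem \ref{th:two} to a constant, translation invariant, non-scalar one-site drive. For each $\gamma$ it provides a product $\alpha^0$ of one-site rotations with the following property. If $\beta$ satisfies $\tail(\beta,r)\leq C_*\ee^{-r^\gamma}$ and is close enough to $\id$, depending on $C_*$, then $\alpha^0\beta$ is a product of two exponentials. For small $\tau$ we can take $\beta=\alpha_\tau$. As $(\alpha^0)^{-1}$ is an exponential, this proves the last assertion.

For general $\tau$ we first approximate by circuits. Suppose that $\tail(\beta,r)\leq C\ee^{-r^\gamma}$. Let
\[
R_k=\lambda^kR_0,\qquad\varepsilon_k=\exp\bigl(-\tfrac12(\tfrac32)^kR_0^\gamma\bigr),
\]
where $\lambda$ is large in terms of $d,\gamma$, and then $R_0$ is large in terms of $d,\gamma,\lambda,C$. We claim that if $\dist(\beta,\id)\leq\varepsilon_0$, then there are circuits $B_k$ of range $R_k$ with $\dist(\beta,B_k)\leq\varepsilon_k$. Start from $B_0=\id$. Given $B_k$, we have $\tail(B_k^{-1}\beta,2R_k)\leq2C\varepsilon_k^2$. Take $V$ from Lemma \ref{lem:lin} for $B_k^{-1}\beta$, and let $B_{k+1}=B_k\,c(V)$. By Lemma \ref{lem:first}, the new error is at most $C_d(1+C)R_k^{3d}\varepsilon_k^2\leq\varepsilon_{k+1}$. This proves the claim.

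Cut $[0,1]$ into $N$ subintervals, so short that the claim applies to their propagators. Multiply the approximating circuits. By Lemma \ref{lem:ext}(a), we obtain circuits $B_k$ of range $NR_k$ with $\dist(\alpha_\tau,B_k)=O(R_k^d\varepsilon_k)$.

Let $\beta_k=B_k^{-1}\alpha_\tau$. Then $\dist(\beta_k,\id)\to0$. For $r\geq2NR_k$ we have $\tail(\beta_k,r)\leq2\tail(\alpha_\tau,r/2)$. For smaller $r$ we have $\tail(\beta_k,r)\leq2\dist(\beta_k,\id)=O(R_k^d\varepsilon_k)$. Hence $\tail(\beta_k,r)\leq C_*\ee^{-r^{\gamma'}}$, with $C_*$ and $\gamma'>0$ independent of $k$. Take $\alpha^0$ for $\gamma'$, and write
\[
\alpha_\tau=\bigl(B_k(\alpha^0)^{-1}\bigr)\cdot\bigl(\alpha^0\beta_k\bigr).
\]
The first factor is a circuit, so it is a product of three exponentials by Lemma \ref{lem:three}. For large $k$ the second factor is a product of two.
\end{proof}

\begin{remark}
Some questions remain. For arbitrary drives and durations, the results place the least sufficient number of exponentials between two and five; we do not determine it. The Hamiltonians constructed here need not be translation invariant, even if the drive is, and their decay exponent is small. We do not know whether translation invariance or exponential decay can be achieved. They are obtained from a convergent iteration, and no claim is made that they are given by power series in $\tau$.
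\end{remark}

\begin{thebibliography}{99}
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers: A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems. \emph{Comm. Math. Phys.} 354 (2017), 809--827.
\bibitem{BCOR} S. Blanes, F. Casas, J. A. Oteo, J. Ros: The Magnus expansion and some of its applications. \emph{Phys. Rep.} 470 (2009), 151--238.
\bibitem{BIP} D. Burago, S. Ivanov, L. Polterovich: Conjugation-invariant norms on groups of geometric origin. \emph{Adv. Stud. Pure Math.} 52 (2008), 221--250.
\bibitem{Ca} F. Casas: Sufficient conditions for the convergence of the Magnus expansion. \emph{J. Phys. A} 40 (2007), 15001--15017.
\bibitem{DR} L. D'Alessio, M. Rigol: Long-time behavior of isolated periodically driven interacting lattice systems. \emph{Phys. Rev. X} 4 (2014), 041048.
\bibitem{EBN} D. V. Else, B. Bauer, C. Nayak: Prethermal phases of matter protected by time-translation symmetry. \emph{Phys. Rev. X} 7 (2017), 011026.
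\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari, G. H. Low: Quantum algorithm for simulating real time evolution of lattice Hamiltonians. arXiv:1801.03922.
\bibitem{He} M. R. Herman: Sur le groupe des diff\'eomorphismes du tore. \emph{Ann. Inst. Fourier} 23 (1973), 75--86.
\bibitem{KS} A. Kapustin, N. Sopenko: Local Noether theorem for quantum lattice systems and topological invariants of gapped states. \emph{J. Math. Phys.} 63 (2022), 091903.
\bibitem{KMS} T. Kuwahara, T. Mori, K. Saito: Floquet--Magnus theory and generic transient dynamics in periodically driven many-body quantum systems. \emph{Ann. Physics} 367 (2016), 96--124.
\bibitem{L} Gy. Lakos: Convergence estimates for the Magnus expansion I. Banach algebras. arXiv:1709.01791.
\bibitem{Li} T. M. Liggett: \emph{Interacting particle systems.} Springer, 1985.
\bibitem{M} W. Magnus: On the exponential solution of differential equations for a linear operator. \emph{Comm. Pure Appl. Math.} 7 (1954), 649--673.
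\bibitem{MZ} A. W. Majewski, B. Zegarli\'nski: Quantum stochastic dynamics I: Spin systems on a lattice. \emph{Math. Phys. Electron. J.} 1 (1995).
\bibitem{MN} P. C. Moan, J. Niesen: Convergence of the Magnus series. \emph{Found. Comput. Math.} 8 (2008), 291--301.
\bibitem{MO} P. C. Moan, J. A. Oteo: Convergence of the exponential Lie series. \emph{J. Math. Phys.} 42 (2001), 501--508.
\bibitem{NSY} B. Nachtergaele, R. Sims, A. Young: Quasi-locality bounds for quantum lattice systems. I. Lieb--Robinson bounds, quasi-local maps, and spectral flow automorphisms. \emph{J. Math. Phys.} 60 (2019), 061101.
\bibitem{RWW} D. Ranard, M. Walter, F. Witteveen: A converse to Lieb--Robinson bounds in one dimension using index theory. \emph{Ann. Henri Poincar\'e} 23 (2022), 3905--3979.
\bibitem{WN} J. Wei, E. Norman: On global representations of the solutions of linear differential equations as a product of exponentials. \emph{Proc. Amer. Math. Soc.} 15 (1964), 327--334.
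\bibitem{ZFFM} Z. Zimbor\'as, T. Farrelly, Sz. Farkas, Ll. Masanes: Does causal dynamics imply local interactions? arXiv:2006.10707.
\end{thebibliography}
\end{document}
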